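# Pass–Space Tradeoffs for Directed Connectivity Certificates Parameterized by Independence Number

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-node strong connectivity certificate of a digraph is a subgraph that preserves every pairwise node-connectivity up to the threshold $k$. For $n$-node digraphs with independence number $\alpha$, Chen, Cheung, Lin and Tsai (2026) compute one in $p$ passes, using $\tilde O(k^{1-1/p}\alpha n^{1+1/p})$ space in insertion-only streams and $\tilde O(k^{1-O(1/\sqrt p)}\alpha n^{1+O(1/\sqrt p)})$ space in turnstile streams. Their lower bound is $\Omega(\alpha n/p)$.

We reduce the space to $\tilde O(k\alpha n\,(n/k\alpha)^{\gamma})$. In insertion-only streams $\gamma=1/(F_{p+2}-1)$, where $F_i$ is the $i$-th Fibonacci number, and in turnstile streams $\gamma=1/p$. We also prove that both rates of decay are correct. Already for polylogarithmic $\alpha$, the two models require $\tilde\Omega(n^{1+2^{-O(p)}})$ and $\tilde\Omega(n^{1+\Omega(1/p)})$ space, respectively. In that regime, near-linear space takes $\Theta(\log\log n)$ passes without deletions and $\Theta(\log n/\log\log n)$ passes with them.

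## 1 Introduction

For distinct nodes $s,t$ of a simple digraph $G$, let $\kappa_{st}(G)$ be the largest number of internally node-disjoint $s$–$t$ paths. A spanning subgraph $H\subseteq G$ is a *$k$-node strong connectivity certificate*, or *$k$-certificate*, if

$$\kappa_{st}(H)\ge\min\{k,\kappa_{st}(G)\}\qquad\text{for all } s\ne t.$$

Thus a 1-certificate is a subgraph with the same transitive closure. A $k$-certificate also preserves arc-connectivities up to $k$ [CCLT26, Lemma 1.1].

In general digraphs, even $s$–$t$ reachability needs $n^{2-o(1)}$ space with $o(\sqrt{\log n})$ passes [CKP+21]. A small independence number $\alpha$ removes this obstacle. Chen, Lin and Tsai [CLT25] computed a 1-certificate in $O(1/\varepsilon)$ insertion-only passes and $O(\alpha n^{1+\varepsilon})$ space. Chen, Cheung, Lin and Tsai [CCLT26] extended this to every $k$ and to turnstile streams, with the bounds in Table 1.

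To reach $\tilde O(k\alpha n)$ space, those algorithms take nearly $\log n$ passes without deletions and nearly $\log^2 n$ passes with them. The accompanying lower bound of $\Omega(\alpha n/p)$ is consistent with a constant number of passes. We determine the order of the pass complexity in both models.

### 1.1 Main Results

Let $F_1=F_2=1$ and $F_{i+2}=F_{i+1}+F_i$. Put $f_p=F_{p+2}-1$, so that $f_1,f_2,\ldots=1,2,4,7,12,20,\ldots$

**Theorem 1.1.** *Let $p,k,\alpha\in\mathbb N$ with $k\alpha\le n$, and let $G$ be an $n$-node digraph with independence number at most $\alpha$. With probability at least $1-1/n$, a $k$-certificate of $G$ with $O(k\alpha n\log n)$ arcs can be computed in $p$ passes using*

- *(a) $\tilde O\big(k\alpha n\,(n/k\alpha)^{1/f_p}\big)$ space in the insertion-only model;*
- *(b) $\tilde O\big(k\alpha n\,(n/k\alpha)^{1/p}\big)$ space in the turnstile model.*

For space $\tilde O(k\alpha n^{1+\varepsilon})$, the number of passes drops from $O(1/\varepsilon)$ to $O(\log(1/\varepsilon))$ in the first model, and from $O(1/\varepsilon^2)$ to $O(1/\varepsilon)$ in the second. The next theorem shows that both counts are optimal up to constant factors.

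**Theorem 1.2.** *There is a constant $C$ with the following property. Any randomized $p$-pass algorithm that determines the transitive closure of $n$-node acyclic digraphs with independence number at most $\alpha$ requires*

- *(a) $\tilde\Omega(n^{1+2^{-13p}})$ space in the insertion-only model, if $\alpha\ge C\log n$;*
- *(b) $\tilde\Omega(n^{1+1/(12p)})$ space in the turnstile model, if $\alpha\ge C\log^2 n$.*

*The same bounds therefore hold for $k$-certificates, for every $k$. In the hard streams the graph is simple at all times.*

The leading factor $k\alpha n$ is also necessary.

**Theorem 1.3.** *For $\alpha\ge2$ and $k\alpha\le n$, computing a $k$-certificate requires $\Omega(k\alpha n)$ space, with any number of passes.*

**Corollary 1.4.** *Space $\tilde O(k\alpha n)$ is attained with $O(\log\log n)$ insertion-only passes and with $O(\log n/\log\log n)$ turnstile passes. If $\alpha\ge C\log^2 n$ and $k\alpha\le\operatorname{polylog}n$, both numbers of passes are optimal up to constant factors.*

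| | Insertion-only | Turnstile |
|---|---|---|
| Upper bound, [CCLT26] | $\tilde O(k^{1-1/p}\alpha n^{1+1/p})$ | $\tilde O(k^{1-O(1/\sqrt p)}\alpha n^{1+O(1/\sqrt p)})$ |
| Upper bound, this paper | $\tilde O(k\alpha n(n/k\alpha)^{1/f_p})$ | $\tilde O(k\alpha n(n/k\alpha)^{1/p})$ |
| Lower bound, [CCLT26] | $\Omega(\alpha n/p)$ | $\Omega(\alpha n/p)$ |
| Lower bound, this paper | $\tilde\Omega(k\alpha n+n^{1+2^{-13p}})$ | $\tilde\Omega(k\alpha n+n^{1+1/(12p)})$ |

*Table 1. Space for $k$-certificates in $p$ passes. The last row assumes the conditions on $\alpha$ in Theorem 1.2.*

Some gaps remain. The constants in the exponents do not match, and Theorem 1.2 does not cover constant $\alpha$. Our algorithms are randomized, so they do not supersede the deterministic algorithms of [CCLT26].

### 1.2 Comparison to Previous Works

The algorithms of [CLT25, CCLT26] merge chain covers of disjoint node sets. We keep their basic step, in which a node stores only its first out-neighbour on each chain, but apply it to nested random samples. The new ingredient is Lemma 3.2, which says that the arcs touching a sample already give a small chain cover of the whole graph. To pass from $k=1$ to general $k$ we use the reduction of [CCLT26] unchanged. It builds on [GMT15, AS23].

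Random pivots are common in reachability and ordering algorithms [JLS19, CGMV20, GJ26], and rapidly growing node samples give $O(\log\log n)$ passes for correlation clustering [ACG+15]. Our turnstile algorithm follows the sample-and-filter pattern [LMSV11]. Its analysis is related to approximate sorting in rounds [AA88].

Both parts of Theorem 1.2 use round elimination [MNSW98]. Part (a) nests Ruzsa–Szemerédi-type packings [RS78], as Assadi, Konrad, Naidu and Sundaresan [AKNS24] did for maximal independent set. Part (b) uses deletions to hide a minimum, in the manner of the greater-than problem. Assadi, Kol and Zhang [AKZ24] proved a similar pass bound for minimum spanning trees in turnstile streams. The additional difficulty here is that almost every small node set must span an arc, and these arcs tend to reveal the hidden order.

Other recent work treats the two extremes of $\alpha$. Tournaments admit one-pass algorithms for many connectivity problems [GK24, GKMM26]. For general digraphs, the algorithms of [GJ26, HLMT26] use near-linear space and polynomially many passes.

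## 2 Notation and Preliminaries

Logarithms are binary, $n$ is sufficiently large, and $\tilde O,\tilde\Omega$ hide fixed powers of $\log n$. Turnstile streams have polynomial length. An algorithm produces its output from its final memory state. Lower bounds count bits and assume success probability $2/3$. We use standard facts about entropy and mutual information [CT06].

We write $N^+(Z)$ and $N^-(Z)$ for the sets of out-neighbours and in-neighbours of nodes of $Z$. A digraph $H$ *implies* the arc $(u,v)$ if $u$ reaches $v$ in $H$. A *chain* of $H$ is a sequence of distinct nodes, each of which reaches the next in $H$.

**Fact 2.1 (Turán).** If the independence number is at most $\alpha$, any $w$ nodes span at least $\frac w2(\frac w\alpha-1)$ arcs.

**Fact 2.2 (Dilworth).** Suppose that in every set of at least $w$ nodes of $U$, some node reaches another in $H$. Then $U$ can be partitioned into fewer than $w$ chains of $H$.

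**Fact 2.3 ([CCLT26, Lemma 4.1]).** Let $G$ have $m$ nodes and independence number at most $\alpha$. Every 1-certificate of $G$ contains a 1-certificate with $O(\alpha m)$ arcs.

**Fact 2.4 ([CCLT26, Lemma 4.3]).** Let $k\ge2$ and let $c$ be a sufficiently large constant. Draw $ck^2\log n$ independent sets $V_i$, each containing every node independently with probability $1/k$. With probability at least $1-n^{-2}$, the union of arbitrary 1-certificates of the graphs $G[V_i]$ is a $k$-certificate of $G$.

**Fact 2.5 ($\ell_0$-sampling [JST11]).** For every constant $c$, one turnstile pass and $\operatorname{polylog}n$ space suffice to return a uniformly random arc of the final graph, or report that it has none, up to total variation error $n^{-c}$.

## 3 Streaming Algorithms for Strong Connectivity Certificates

### 3.1 1-Node Strong Connectivity Certificates

We state the case $k=1$ in a form that can be applied to induced subgraphs.

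**Proposition 3.1.** *Let $\alpha\le m\le n$, and let $G$ have at most $m$ nodes and independence number at most $\alpha$. With probability at least $1-n^{-5}$, a 1-certificate with $O(\alpha m)$ arcs can be computed in $p$ passes and $\tilde O(\alpha m(m/\alpha)^\gamma)$ space. Here $\gamma=1/f_p$ in the insertion-only model and $\gamma=1/p$ in the turnstile model.*

By Fact 2.3, it suffices to find any 1-certificate within the space bound. We may assume $p\le\log n$, since further passes change the bound only by a constant factor.

#### 3.1.1 Insertion-Only Model

Put $\Lambda=80\alpha\ln n$.

**Lemma 3.2.** *Let $G$ have at most $n$ nodes and independence number at most $\alpha$. Let $R$ contain each node independently with probability $q$. With probability at least $1-n^{-6}$, every set $X$ of at least $\Lambda/q$ nodes contains distinct $x,y$ such that $x\to z\to y$ for some $z\in R$.*

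*Proof.* There are at most $n^{4\alpha}$ pairs $(Z^+,Z^-)$ of nonempty node sets of size at most $2\alpha$. If $N^+(Z^+)\cap N^-(Z^-)$ has at least $\Lambda/(8q)$ nodes, it misses $R$ with probability at most $e^{-\Lambda/8}=n^{-10\alpha}$. So with probability at least $1-n^{-6}$, the set $R$ meets every such intersection. Assume this, and let $|X|\ge\Lambda/q$.

By Fact 2.1, every set of $w$ nodes has a member that, together with its out-neighbours, covers at least $w/(2\alpha)$ of the set. Starting from $X$, choose such a member and remove what it covers, up to $2\alpha$ times. At most half of $X$ remains. The chosen nodes form a set $Z^+\subseteq X$ for which

$$X_1=(X\cap N^+(Z^+))\setminus Z^+$$

has at least $|X|/2-2\alpha$ nodes.

The same argument on $X_1$, with arcs reversed, gives $Z^-\subseteq X_1$ of size at most $2\alpha$ with

$$|X_1\cap N^-(Z^-)|\ge |X|/4-3\alpha\ge|X|/8.$$

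Hence some $z\in R$ has an in-neighbour $x\in Z^+$ and an out-neighbour $y\in Z^-$. Since $Z^+$ and $Z^-$ are disjoint, $x\ne y$. ∎

If $m\le\Lambda$, we store the whole graph. Otherwise set

$$S=(m/\Lambda)^{1/f_p},\qquad q_t=S^{-(F_{p+2-t}-1)}\quad(0\le t\le p+1).$$

Then $q_0=\Lambda/m$ and $q_p=q_{p+1}=1$. The Fibonacci recurrence gives

$$q_{t+1}q_t/q_{t-1}=S\qquad(1\le t\le p).\tag{1}$$

> **Algorithm 1.** Let $R_{p+1}=V(G)$. For $t=p,\dots,1$, form $R_t$ by keeping each node of $R_{t+1}$ independently with probability $q_t/q_{t+1}$. Start with an empty graph $H$. For $t=1,\dots,p$:
>
> 1. Partition $R_t$ into as few chains of $H$ as possible.
> 2. Make one pass. For every $v\in R_{t+1}$ and every chain, keep the arc from $v$ to its earliest out-neighbour on the chain, and the arc to $v$ from its latest in-neighbour on the chain.
> 3. Add the kept arcs to $H$.
>
> Return $H$.

*Proof of Proposition 3.1, insertion-only model.* After pass $t$, the graph $H$ implies every arc of $G[R_{t+1}]$ with an endpoint in $R_t$. Indeed, for an arc $(v,z)$ with $z\in R_t$, we kept an arc from $v$ to $z$ or to an earlier node of its chain. Arcs $(z,v)$ are symmetric. As $R_p=V(G)$, the output is always a 1-certificate.

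Since $mq_t\ge\Lambda$, a Chernoff bound gives $|R_t|\le2mq_t$ except with probability $e^{-\Lambda/3}$. For each $t$, also apply Lemma 3.2 to $G[R_{t+1}]$ with rate $q_t/q_{t+1}$. All these conclusions hold together with probability at least $1-n^{-5}$.

The two-arc paths supplied by the lemma have their middle node in $R_t$, so $H$ implies both their arcs after pass $t$. By Fact 2.2, $R_{t+1}$ then splits into at most $\Lambda q_{t+1}/q_t$ chains. Before the first pass, $R_1$ splits into at most $2mq_1=2\Lambda q_1/q_0$ singletons.

Thus pass $t$ uses at most $2\Lambda q_t/q_{t-1}$ chains. By (1), it keeps at most

$$2\cdot 2mq_{t+1}\cdot 2\Lambda q_t/q_{t-1}=8\Lambda mS$$

arcs. Step 1 is a bipartite matching computation whose adjacency queries are answered by searching $H$, so it needs $O(m)$ extra words. The total space is $O(p\Lambda mS)$ words. ∎

#### 3.1.2 Turnstile Model

Under deletions, one pass no longer finds the earliest out-neighbour on a chain in small space. We sample arcs instead.

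**Lemma 3.3.** *Let $G$ be as in Proposition 3.1. Let $G'$ contain each arc of $G$ independently, with probability at least $q$. With probability at least $1-n^{-7}$, all but $K/q$ arcs of $G$ are implied by $G'$, where $K=\Theta(\alpha m\log^2n)$.*

*Proof.* Let $d=2^L$ be the least power of two that is at least $30\ln n/q$. If $d>n$, then $G$ has at most $md\le K/q$ arcs. So assume $d\le n$.

Fix a node $u$ and put $U_0=N^+(u)$. Let $U_{i+1}$ consist of the nodes of $U_i$ with at least $3d$ in-neighbours in $U_i$, in the graph $G$. The set $U_i\setminus U_{i+1}$ spans at most $3d-1$ arcs per node, so Fact 2.1 bounds its size by $6d\alpha$. Consequently

$$|U_0\setminus U_L|\le6d\alpha L=O(\alpha\log^2n/q).$$

It remains to show that $u$ reaches each $v\in U_L$ in $G'$.

Grow a complete binary in-tree of depth $L$ in $G'$, rooted at $v$, whose nodes at depth $i$ lie in $U_{L-i}$. The tree always has fewer than $2d$ nodes. So a node at depth $i<L$ has, when processed, at least $d$ in-neighbours in $U_{L-i-1}$ outside the tree. The corresponding arcs have not been examined. Split $d$ of them into two halves. Each half contains an arc of $G'$, except with probability $e^{-qd/2}\le n^{-15}$, and this supplies the two children.

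The $d$ leaves are out-neighbours of $u$ in $G$, and no arc leaving $u$ has been examined. One of these $d$ arcs lies in $G'$, except with probability $n^{-30}$. A union bound over $u$, $v$ and the tree nodes finishes the proof. ∎

> **Algorithm 2.** Let $S=(m/\alpha)^{1/p}$ and $s=\lceil40KS\ln n\rceil$. Start with an empty graph $H$. In each of $p$ passes, ignore the updates to arcs implied by $H$ and feed the others to $s$ independent $\ell_0$-samplers. At the end of the pass, add the sampled arcs to $H$. Return $H$.

*Proof of Proposition 3.1, turnstile model.* Call an arc of $G$ *live* if $H$ does not imply it. Suppose a pass starts with $M>0$ live arcs.

A Poisson variable of mean $s/2$ is at most $s$, except with probability $e^{-s/6}$. If that many uniform samples are drawn, each live arc is hit independently with probability

$$1-e^{-s/(2M)}\ge\min\{s/(4M),\,1/4\}.$$

The other arcs are already implied, so we may regard them as sampled. By Lemma 3.3, at most $\max\{M/S,4K\}$ arcs remain live.

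After $p-1$ passes, the number of live arcs is therefore at most

$$\max\{m^2/S^{p-1},4K\}=\max\{\alpha mS,4K\}\le4KS.$$

The last pass misses each of them with probability at most $e^{-s/(4KS)}\le n^{-10}$. Including sampler errors, the failure probability is at most $n^{-5}$. The space is $\tilde O(ps)$. ∎

### 3.2 $k$-Node Strong Connectivity Certificates

*Proof of Theorem 1.1.* For $k=1$, use Proposition 3.1 with $m=n$. If $n/k<30\ln n$, store the whole graph, which has $O(kn\log n)$ arcs.

Otherwise draw the sets $V_i$ of Fact 2.4. With probability at least $1-n^{-2}$, all have at most $m=2n/k$ nodes. Run Proposition 3.1 on the graphs $G[V_i]$ in parallel and output the union. It has $O(k^2\log n)\cdot O(\alpha n/k)$ arcs, and the space is

$$O(k^2\log n)\cdot\tilde O\big(\alpha(n/k)(n/k\alpha)^\gamma\big)=\tilde O\big(k\alpha n(n/k\alpha)^\gamma\big).$$

The total failure probability is below $1/n$. ∎

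## 4 Parameterized Lower Bounds

The *series composition* of a list of disjoint digraphs adds every arc from an earlier digraph to a later one. This is the gadget-embedding construction of [CCLT26]. Its independence number is the maximum over the parts, and a path between two nodes of one part stays in that part.

**Observation 4.1.** *Suppose an $n$-node digraph has independence number at most 2, and each arc is kept independently with probability at least $q$. With probability $1-o(1)$, the result has independence number $O(q^{-1}\log n)$.*

Indeed, any $w\ge4$ nodes span at least $w^2/8$ arcs. So an independent $w$-set appears with probability at most $n^we^{-qw^2/8}$.

### 4.1 Lower Bound through Counting

*Proof of Theorem 1.3.* Let $a=\lfloor\alpha/2\rfloor\lceil k/2\rceil$. A gadget has two sets $A,B$ of $a$ nodes. Each is a disjoint union of $\lfloor\alpha/2\rfloor$ transitive tournaments of order $\lceil k/2\rceil$. Each possible arc from $A$ to $B$ is present independently with probability $1/2$. Compose $\lfloor n/(2a)\rfloor$ independent gadgets and the remaining single nodes in series. The independence number is at most $\alpha$.

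Suppose $(x,y)\in A\times B$ is present. Every other $x$–$y$ path has its internal nodes in the two tournaments containing $x$ and $y$. These offer at most $k-1$ internal nodes, so $\kappa_{xy}(G)\le k$. Deleting $(x,y)$ lowers this value, so every $k$-certificate contains that arc.

The certificate thus determines $a^2\lfloor n/(2a)\rfloor=\Omega(k\alpha n)$ independent uniform bits. Fano's inequality gives the bound. ∎

For $k=1$ and $\alpha=2$, the transitive closure already determines these bits. So it too requires $\Omega(n)$ space.

### 4.2 Insertion-Only Lower Bound through Nested Gadgets

We hide a nested partition so that, at each level, the next speaker cannot tell the real parts from decoys. Decoy arcs must respect the hidden order. To arrange this, each player's arcs all point one way in a fixed numbering. We use two players per direction, so that someone other than the speaker can always supply the arcs between parts.

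#### The construction

Players $1,2,3,4$ speak cyclically, for $r=4p$ messages. Fix a power of two $Q\ge4$, and define

$$N_0=2,\qquad h_t=QN_{t-1}^2,\qquad g_t=h_t^3N_{t-1}^2,\qquad N_t=4g_tN_{t-1}=4Q^3N_{t-1}^9.$$

Since $\sqrt QN_t\le(\sqrt QN_{t-1})^9$, we have $N_r\le Q^{9^r}$.

A *gadget of height $t$* has $N_t$ numbered nodes. It gives each player a random *view*, which determines the arcs that player holds. Odd players hold only ascending arcs and even players only descending arcs.

At height 0, player 1 sees a uniform bit and holds the arc $(1,2)$ if the bit is 1. The other views are empty.

At height $t\ge1$, write $N,h,g$ for $N_{t-1},h_t,g_t$. The player congruent to $r-t+1$ modulo 4 is *blind*. The nodes are $[N]\times[2hN]\times[2h^2N]$, numbered lexicographically. For each of the $g$ points $a\in[hN]\times[h^2N]$ and each slope $j\in[h]$, define the line

$$L_{a,j}=\{(x,\ a_1+xj,\ a_2+xj^2):x\in[N]\}.$$

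Its first coordinate identifies it with $[N]$, preserving order. Choose a uniform slope $J\in[h]$.

- On each line $L_{a,J}$, place an independent gadget of height $t-1$.
- On every other line, place a *decoy*, which is an independent sample of the blind player's view of such a gadget.
- The blind player sees its views on all $gh$ lines. Every other player sees $J$ and its own views on the lines of slope $J$. Players hold the arcs these views prescribe.

The *blocks* are the lines of slope $J$, which are disjoint, and the remaining single nodes. Let $\sigma=1$ if the blind player is odd and $\sigma=-1$ otherwise. Put

$$\psi(x,y,z)=\sigma\,(z-2Jy+J^2x).$$

On $L_{a,j}$ this equals $\sigma(a_2-2Ja_1+x(j-J)^2)$. So $\psi$ is constant on blocks and strictly increases along every decoy arc.

Order the blocks by $\psi$, breaking ties by a fixed rule, and add all arcs from earlier to later blocks. Give the ascending ones to a fixed odd player who is not blind, and the descending ones to a fixed even player who is not blind. The union of all arcs is then the series composition of the blocks.

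By induction, each view of height $t$ is a uniform bit string of a fixed length at most $N_t^2$.

The input is the series composition of $m_0=\lfloor n/N_r\rfloor$ independent gadgets of height $r$ and the remaining single nodes. Player 1 holds the connecting arcs. A gadget of height $r-j$ in this input has *depth* $j$; decoys do not count as gadgets. The number $m_j$ of gadgets of depth $j$ satisfies

$$m_{j+1}=g_{r-j}m_j,\qquad m_jN_{r-j}=m_0N_r/4^j\ge n/(2\cdot4^r).\tag{2}$$

The union of all arcs is a series composition of single nodes and $m_r$ gadgets of height 0. It is acyclic and has independence number at most 2.

#### Information revealed by the messages

Earlier messages may leak a little about the slopes. The following indexing lemma tolerates such a leak.

**Lemma 4.2.** *Let $X$ be an $m\times h$ array of independent uniform $b$-bit strings. Let $J\in[h]^m$ be uniform and independent of $X$, and put $X_J=(X_{c,J_c})_{c\in[m]}$. If $H(\Pi)\le\ell$ and $I(J;X,\Pi)\le\Delta$, then*

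$$I(\Pi;X_J\mid J)\le(b+1)\Delta+2\ell/h+2m.$$

*Proof.* Assume $b\ge1$ and order the entries. Let $P_e$ be the conditional probability of the actual value of entry $e$, given $\Pi$ and the earlier entries. Put $\iota_e=b+\log P_e\le b$.

The chain rule gives $\sum_e\mathbb E\iota_e\le\ell$. The negative part of $\iota_e$ has expectation at most 1, because $P\log(2^{-b}/P)\le2^{-b}$. Thus the positive parts satisfy $\sum_e\mathbb E\iota_e^+\le\ell+mh$.

We have $H(X\mid\Pi,J)\ge\mathbb E\sum_e(b-\iota_e)-\Delta$. For fixed $(\Pi,J,X_J)$, the product of the $P_e$ over the unselected entries is a probability distribution on those entries. Gibbs' inequality therefore gives

$$H(X\mid\Pi,J,X_J)\le\mathbb E\sum_{e\text{ unselected}}(b-\iota_e).$$

Subtracting, we obtain $I(\Pi;X_J\mid J)\le\Delta+b\,\mathbb E\Phi$, where $\Phi=\sum_c\iota^+_{c,J_c}/b$.

Fix $(X,\Pi)$. Let $\mu$ be the conditional law of $J$ and let $\nu$ be uniform. We use the variational inequality

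$$\mathbb E_\mu\Phi\le\mathrm{KL}(\mu\|\nu)+\log\mathbb E_\nu2^\Phi.$$

The coordinates are independent under $\nu$, and $2^x\le1+x$ on $[0,1]$. So the last term is at most $\frac2{bh}\sum_e\iota_e^+$. Averaging over $(X,\Pi)$ gives $b\,\mathbb E\Phi\le b\Delta+2\ell/h+2m$. ∎

Consider a deterministic blackboard protocol with $r$ messages of $s$ bits. Let $\Pi_j$ be its first $j$ messages, $Z_j$ all views of the gadgets of depth $j$, and $\Theta_j$ the slopes of all gadgets of smaller depth. Put $\Delta_j=I(\Pi_j;Z_j\mid\Theta_j)$.

**Lemma 4.3.** *We have $\Delta_r\le\eta\,m_r$, where $\eta=(1+4^{r+1}rs/n)/Q$.*

*Proof.* Fix $j<r$, put $t=r-j$, and condition on a value of $\Theta_j$. Write $Z_j=(X,J,Y)$ as follows.

- $J$ lists the slopes at depth $j$.
- $X$ is the $m_j\times h_t$ array of the blind player's views, with one entry per gadget and slope. Each entry has $b\le g_tN_{t-1}^2$ bits.
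- $Y$ consists of the other players' views at depth $j+1$.

Then $Z_{j+1}=(X_J,Y)$. The array $X$ is uniform and independent of $J$. Given $(J,X_J)$, the rest of $X$ is independent of $Y$.

Decoys placed in gadgets of depth below $j$ are independent across players and independent of $Z_j$. They therefore act as private coins in a protocol with input $Z_j$. Message $j+1$ comes from the blind player, so it is independent of $(J,Y)$ given $(X,\Pi_j)$. Hence

$$I(\Pi_{j+1};J,Y\mid X)=I(\Pi_j;J,Y\mid X)\le I(\Pi_j;Z_j).$$

The left side bounds both $I(J;X,\Pi_{j+1})$ and $I(\Pi_{j+1};Y\mid X_J,J)$. Apply Lemma 4.2 and the chain rule, and average over $\Theta_j$:

$$\Delta_{j+1}\le(b+2)\Delta_j+2rs/h_t+2m_j.$$

Put $\delta_t=\Delta_{r-t}/m_{r-t}$. Dividing by $m_{j+1}$ and using (2) gives

$$\delta_{t-1}\le2N_{t-1}^2\delta_t+\eta/N_{t-1},\qquad\delta_r=0.$$

Since $N_{i+1}/N_i\ge4N_i^2$, we have $\prod_{i=0}^{t-2}2N_i^2\le2^{-t}N_{t-1}$. Therefore $\delta_0\le\sum_{t\ge1}2^{-t}\eta\le\eta$. ∎

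*Proof of Theorem 1.2(a).* We prove the bound $\Omega(n^{1+9^{-r}}/\log n)$, which suffices since $9^4<2^{13}$. If $n^{9^{-r}}<128$, it follows from Section 4.1. Otherwise $9^r\le\log n$. Take $Q$ to be the largest power of two not exceeding $n^{9^{-r}}$, so that $N_r\le n$.

Several players may hold the same arc. To avoid repetitions, publicly assign each ordered pair an independent uniform *owner* among the four players. In turn, each player inserts the arcs that it both holds and owns. By Observation 4.1, the independence number is $O(\log n)$ with probability $1-o(1)$.

Also with probability $1-o(1)$, player 1 owns the pair $(1,2)$ in at least $m_r/5$ gadgets of height 0. The transitive closure reveals the bits of those gadgets.

A $p$-pass algorithm with $s$ bits of memory gives a protocol with $r$ messages of $s$ bits. By averaging, fix the owners and the algorithm's coins so that, with probability at least $1/2$, we recover from $(\Pi_r,\Theta_r)$ the bits of $\lceil m_r/5\rceil$ gadgets specified by $\Theta_r$. Fano's inequality gives

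$$\Delta_r\ge m_r/10-1\ge m_r/20.$$

By Lemma 4.3, $s\ge(Q/20-1)\,n/(4^{r+1}r)=\Omega(Qn/\log n)$. ∎

If a stream may repeat an arc, the owners are unnecessary and the bound holds for $\alpha=2$. Algorithm 1 is unaffected by repetitions.

### 4.3 Turnstile Lower Bound through Hidden Leaves

Here every node has its own hidden position, encoded as the first element of a set difference. Each node must serve both as a tail and as a head, so its position is encoded several times. We first show that a single position stays hidden, and then embed many positions in a stream.

#### The hidden-leaf game

Let $T=[h]^{\le r}$ be the ordered $h$-ary tree of depth $r$, and let $\theta=(J_1,\dots,J_r)$ be a uniform leaf. Given a *schedule* $(\beta_1,\dots,\beta_r)\in\{0,1\}^r$, a *sharing* of $\theta$ is the following random pair of *shares* $X^0\subseteq X^1\subseteq T$.

Nodes on the path to $\theta$ belong to $X^1$ and not to $X^0$. For each level $t$ and each $j\ne J_t$, draw an independent set $Y_{t,j}$ from a law $\nu_t$. On the subtree rooted at $(J_1,\dots,J_{t-1},j)$:

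- the share $X^{\beta_t}$ equals $Y_{t,j}$;
- if $j<J_t$, the other share also equals $Y_{t,j}$;
- if $j>J_t$, the other share is empty when it is $X^0$, and is the whole subtree when it is $X^1$.

Let $Y_{t,J_t}$ be the restriction of $X^{\beta_t}$ to the subtree at $(J_1,\dots,J_t)$. We define $\nu_t$ to be its law, identifying the subtrees of one level with each other. This law involves only deeper levels, so it is defined by downward induction.

As a result, $Y_{t,1},\dots,Y_{t,h}$ are independent samples of $\nu_t$, and they are independent of $J_1,\dots,J_t$. A sample of $\nu_t$ contains its root exactly when $\beta_t=1$. This gives the following property.

**(P)** *The set $X^1\setminus X^0$ contains $(J_1,\dots,J_{t-1},j)$ for all $t$ and all $j\ge J_t$. It contains no node whose leaves all precede $\theta$.*

A *mirrored* sharing is defined in the same way with the order of children reversed.

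The game has $g$ sharings of one leaf $\theta$, independent given $\theta$. Each has its own schedule $(\beta_{i,t})_t$ and may be mirrored. There are $2g$ parties with private coins, and party $a=(i,\beta)$ holds the share $X_a=X_i^\beta$. In round $t=1,\dots,r$, for $i=1,\dots,g$ in order, party $(i,\beta_{i,t})$ writes message $(t,i)$ on a blackboard. Let $\Pi$ be the transcript.

When discussing a particular sharing, we index children in that sharing's order. Let $D$ consist of $\theta$ and all sets $Y_{i,t,j}$ with $j<J_t$. Each set $Y_{i,t,j}$ with $j>J_t$ occurs in only one share, so **the $2g$ shares are independent given $D$**.

**Lemma 4.4.** *Let $h\ge100rg$. Suppose that $I(\Pi;X_a\mid D)\le\ell$ for every party $a$, and that $\theta$ can be guessed from $\Pi$ with probability at least $1/4$. Then $\ell=\Omega(h/(r^2g^4))$.*

*Proof.* Put $\delta=1/(4g)$. For a partial transcript $\pi$, let $P_a(\pi,x)$ be the probability that party $a$, holding $x$, writes its messages in $\pi$ when the other messages are as in $\pi$. Given the shares, $\pi$ has probability $\prod_aP_a(\pi,X_a)$.

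Consider message $(t,i)$, its sender $a$, and the transcript $\pi$ through that message. The share $X_a$ is determined by $J_{<t}$, the off-path sets at levels less than $t$, and $Y_{i,t,1},\dots,Y_{i,t,h}$. For $0\le j\le h$, a *$j$-completion at level $t$* of this share is obtained by independently redrawing

- the sets $Y_{i,t,j+1},\dots,Y_{i,t,h}$, and
- all sets $Y_{i,t',j'}$ with $t'<t$ and $j'>J_{t'}$.

Let $W_j$ be the expectation of $P_a(\pi,\cdot)$ over a $j$-completion. Call $j\in[h]$ a *jump* if $W_j>(1+\delta)W_{j-1}$. The set of jumps is a function of $(\pi,J_{<t},X_a)$. Call the message *bad* if $J_t$ is a jump.

*Step 1: there are few jumps after $J_t$.* Let $j>J_t$. The shares are independent given $D$, so the conditional law $\mu$ of $Y_{i,t,j}$ given $(D,\pi,Y_{i,t,<j})$ has density $W_j/W_{j-1}$ with respect to its prior law $\nu$. Moreover,

$$\mathrm{KL}(\mu\|\nu)\ge\sum_y\Big(\sqrt{\mu(y)}-\sqrt{\nu(y)}\Big)^2\ge\frac{\delta^2}{16}\Pr_\mu[j\text{ is a jump}].$$

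By the chain rule, the expected sum of these divergences over $j>J_t$ is

$$I(\pi;Y_{i,t,>J_t}\mid D,Y_{i,t,J_t})\le\ell.$$

So the expected number of jumps after $J_t$ is at most $256g^2\ell$.

*Step 2: a change of measure.* Define a modified experiment, with probabilities $\Pr^*$, as follows. Draw $\theta$ and the shares as before. Every party $a'\ne a$ that speaks before message $(t,i)$ replaces its share by an independent $(J_{t'}-1)$-completion at level $t'$, where $t'$ is the round of its last such message. Then run the protocol from the start through message $(t,i)$.

We claim that for every event $\mathcal E$ determined by $(\pi,D,X_a)$,

$$\Pr[\mathcal E\text{ and no earlier message is bad}]\le2\Pr{}^*[\mathcal E].\tag{3}$$

Fix $D$, $X_a$ and $\pi$, and require only that each other party's last message is not bad. The probability then factors over the parties. For a party $a'$ with last message $(t',i')$, this requirement depends on its share only through $Y_{i',t',J_{t'}}$. Averaging over the rest of the share shows that its factor is

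$$\mathbb E\big[W_{J_{t'}}\mathbf 1_{\text{not bad}}\mid D\big]\le(1+\delta)W_{J_{t'}-1},$$

where $W$ refers to message $(t',i')$. The quantity $W_{J_{t'}-1}$ depends only on $(\pi,D)$, and it is exactly the factor of $a'$ in the modified experiment. Since $(1+\delta)^{2g}<2$, summing over $\pi$ and averaging proves (3).

In the modified experiment, $J_t$ is uniform and independent of $(\pi,J_{<t},X_a)$. To see this, note that the shares in use are built from $J_{<t}$, off-path sets at levels less than $t$, fresh draws, and one $h$-tuple of level-$t$ sets for each sharing $i'\le i$. Only the tuple of sharing $i$ retains its on-path entry. So, conditionally on $J_t$ and the other ingredients, these tuples are independent, and each consists of $h$ independent samples of its level-$t$ law. That description does not depend on $J_t$.

*Step 3: conclusion.* Put $L=\lfloor h/(20rg)\rfloor$. Suppose $(t,i)$ is the first bad message. Then either at least $L$ jumps follow $J_t$, or $J_t$ is among the last $L$ jumps. By Step 1, the first case has probability at most $256g^2\ell/L$. By Step 2, the second has probability at most $2L/h$.

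Finally, apply the argument of Step 2 to the full transcript, replacing the shares of all parties that speak. In that experiment $\Pi$ is independent of $J_r$. So the probability of a correct guess with no bad message is at most $2/h$. Altogether,

$$\frac14\le rg\left(\frac{256g^2\ell}{L}+\frac{2L}h\right)+\frac2h\le\frac{256rg^3\ell}{L}+0.12.$$

This gives $\ell=\Omega(h/(r^2g^4))$. ∎

#### The stream

Let $r=4p$ and $g=2\lceil\log n\rceil$. Let $h$ be the largest power of two with $h^{3r}\le n/2$. If $p>\log n$ or $h<100rg$, then $n^{1/(12p)}=O(\log^2n)$, and Theorem 1.2(b) follows from Section 4.1. Assume neither holds.

Identify the leaves of $T$, in order, with the bit strings of length $d=r\log h$. Write $[c]$ for the set of leaves with prefix $c$. The graph has $h^{3r}$ *reference nodes* $w_y$, indexed by $y\in\{0,1\}^{3d}$. The remaining $N\ge n/2$ nodes, numbered $1,\dots,N$, are *main nodes*.

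**The order.** We choose the order so that comparing two hidden positions reduces to a few product tests. For every main node $u$ and every nonempty bit string $c$ of length at most $d$, draw an independent uniform two-bit tag $\tau_u(c)$. Form $\phi_u(c)$ from $c$ by inserting, after each bit, the tag of the prefix ending at that bit. The map $\phi_u$ is strictly increasing on leaves. Write $(u,z)\prec(v,z')$ if $(\phi_u(z),u)$ lexicographically precedes $(\phi_v(z'),v)$.

For $u\ne v$, the set $C_{uv}=\{c:\phi_u(c)=\phi_v(c)\}$ is a binary tree in which each possible child is present independently with probability $1/4$. If it has more than $K$ nodes, at least $K$ of the first $2K$ children explored are present. This has probability at most $e^{-K/6}$. So with probability $1-o(1)$, every $C_{uv}$ has $O(\log n)$ nodes.

Let $\mathcal P_{uv}$ consist of the following pairs of strings:

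- $(c0,c1)$, for $c\in C_{uv}$ with $|c|<d$;
- $(cb,cb)$, for such $c$ and each bit $b$ with $\tau_u(cb)<\tau_v(cb)$;
- $(c,c)$, for $c\in C_{uv}$ with $|c|=d$, provided $u<v$.

Then $(u,z)\prec(v,z')$ exactly when $(z,z')\in[c]\times[c']$ for some $(c,c')\in\mathcal P_{uv}$.

Independently for each ordered pair $(u,v)$, choose a uniform *test* $(c,c')\in\mathcal P_{uv}$. Each of $[c]$ and $[c']$ is the set of leaves under a run of consecutive siblings in $T$. Let $e_{uv}$ be the last sibling of the run for $[c]$, and let $e'_{uv}$ be the first sibling of the run for $[c']$.

**The inputs.** For each bit position and bit value, take the set of main nodes whose number has that value in that position. This gives sets $A_1,\dots,A_g$. Assign each ordered pair $(u,v)$ an index $i$ with $u\in A_i$ and $v\notin A_i$.

Every main node $u$ receives an independent instance of the game, with leaf $\theta_u$, variable $D_u$ and shares $X^\beta_{u,i}$.

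- If $u\in A_i$, sharing $i$ is not mirrored and its schedule repeats $1,0,0,1$.
- If $u\notin A_i$, sharing $i$ is mirrored and its schedule repeats $1,1,0,0$.

**The updates.** The stream first inserts all arcs $(w_y,w_{y'})$ with $y<y'$. Four phases follow, each with $g$ segments.

For a pair $(u,v)$ with index $i$, let $x^\beta$ indicate $e_{uv}\in X^\beta_{u,i}$ and let $y^\beta$ indicate $e'_{uv}\in X^\beta_{v,i}$. In segment $i$ of the four phases, the arc $(u,v)$ receives the respective updates

$$+x^1y^1,\qquad-x^0y^1,\qquad+x^0y^0,\qquad-x^1y^0.$$

Its successive multiplicities are

$$x^1y^1,\qquad(x^1-x^0)y^1,\qquad(x^1-x^0)y^1+x^0y^0,\qquad(x^1-x^0)(y^1-y^0).$$

All lie in $\{0,1\}$, because $x^0\le x^1$ and $y^0\le y^1$.

For each $u$, also fix an $i$ with $u\in A_i$. For every leaf $z$, segment $i$ of phase 1 inserts $(u,w_{\phi_u(z)})$ if $z\in X^1_{u,i}$. Segment $i$ of phase 2 deletes it if $z\in X^0_{u,i}$.

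**Lemma 4.5.** *The final graph is acyclic, and its transitive closure together with the tags determines every $\theta_u$. With probability $1-o(1)$, its independence number is $O(\log^2n)$.*

*Proof.* Let $(c,c')$ be the test of $(u,v)$. By (P) and its mirror image, the arc $(u,v)$ can survive only if $\theta_u\le\max[c]$ and $\theta_v\ge\min[c']$. In that case $(u,\theta_u)\prec(v,\theta_v)$. No arc leads from a reference node to a main node, so the graph is acyclic.

By (P), the first reference out-neighbour of each main node $v$ is $w_{\phi_v(\theta_v)}$. Hence the first reference node reachable from $u$ is $w_{\phi_u(\theta_u)}$, which determines $\theta_u$.

Again by (P), the arc $(u,v)$ survives whenever $(\theta_u,\theta_v)\in[c]\times[c']$. Fix the leaves, and fix tags for which every $\mathcal P_{uv}$ has $O(\log n)$ members. For the pairs with $(u,\theta_u)\prec(v,\theta_v)$, these events are independent and each has probability $\Omega(1/\log n)$. Apply Observation 4.1 to the main nodes. The reference nodes form a tournament and add at most one to the independence number. ∎

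*Proof of Theorem 1.2(b).* Take a $p$-pass algorithm with $s$ bits of memory. By Lemma 4.5 and averaging, fix the tags, the tests and the algorithm's coins so that all leaves $\theta_u$ are recovered with probability at least $1/2$. Let $\Pi$ list the memory states at the ends of all segments of all passes. Then $H(\Pi)\le rgs$.

Call $A_i$ and its complement among the main nodes the two *sides* of $i$. For a main node $u$, let $E_u$ consist of

- the variables $D_v$ for all $v\ne u$, and
- for each $i$, both shares of sharing $i$ of every node on the side opposite to $u$.

This is independent of $u$'s instance.

Every value of $E_u$ yields a protocol for $u$'s game. Party $(i,\beta)$ privately samples $X^\beta_{v,i}$ given $D_v$, for all $v\ne u$ on $u$'s side of $i$. This produces the correct joint law, since all shares are independent given $(D_v)_v$. Segment $i$ of a phase uses, on $u$'s side, only the shares named by $u$'s schedule. So the scheduled party can run the algorithm on that segment and write down its memory state. The $4p$ phases are the $r$ rounds, and the transcript is $\Pi$.

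Fix $i$, $\beta$ and a side $U$ of $i$. Let $E$ consist of all the variables $D_v$ and all shares other than $(X^\beta_{v,i})_{v\in U}$. For $u\in U$, the variable $E$ includes $(D_u,E_u)$, and it is independent of $X^\beta_{u,i}$ given that pair. The shares omitted from $E$ are independent given $E$. Therefore

$$\sum_{u\in U}I(\Pi;X^\beta_{u,i}\mid D_u,E_u)\le\sum_{u\in U}I(\Pi;X^\beta_{u,i}\mid E)\le H(\Pi)\le rgs.$$

Sum over the $4g$ choices of $(i,\beta,U)$. For some $u$, the information terms of all its parties total at most $4rg^2s/N$.

With probability at least $3/4$ over $E_u$, the conditional total is at most $16rg^2s/N$. With probability at least $1/3$ over $E_u$, the conditional success probability is at least $1/4$. Some value of $E_u$ has both properties, so Lemma 4.4 gives

$$s=\Omega\!\left(\frac{Nh}{r^3g^6}\right)=\Omega\!\left(\frac{n^{1+1/(12p)}}{\log^9n}\right).\qquad∎$$

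*Proof of Corollary 1.4.* In Theorem 1.1, take $f_p\ge\log n$ in part (a) and $p=\lceil\log n/\log\log n\rceil$ in part (b). Conversely, in the stated range the space is $n\operatorname{polylog}n$. Theorem 1.2 then forces $n^{2^{-13p}}\le\operatorname{polylog}n$ in the insertion-only model and $n^{1/(12p)}\le\operatorname{polylog}n$ in the turnstile model. These give the claimed lower bounds on $p$. ∎

## 5 Applications of Strong Connectivity Certificates

Section 6 of [CCLT26] solves a range of problems offline from a certificate. Substituting Theorem 1.1 gives the following bounds.

**Corollary 5.1.** *Let $\gamma=1/f_p$ in the insertion-only model and $\gamma=1/p$ in the turnstile model. On digraphs with independence number at most $\alpha$, each of the following can be computed with high probability in $p$ passes and $\tilde O(\alpha n(n/\alpha)^\gamma)$ space:*

- *the transitive closure, the strongly connected components, and all strong bridges;*
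- *a topological ordering and a minimum chain cover, if the digraph is acyclic;*
- *spanning in- and out-branchings, and a 2-approximate minimum spanning strong subgraph, when they exist.*

*Testing $k$-node or $k$-arc strong connectivity, and finding $k$ arc-disjoint spanning out-branchings, take $\tilde O(k\alpha n(n/k\alpha)^\gamma)$ space.*

In particular, a DAG with independence number $\alpha$ can be topologically sorted in $O(\log\log n)$ insertion-only passes and $\tilde O(\alpha n)$ space.
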